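\documentclass[a4paper,USenglish,cleveref,nolineno]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\CMP}{\textsc{CMP}}
\newcommand{\RC}{\textsc{RC}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bigoh}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\title{Coordinated Motion Planning on Planar and Minor-Free Graphs is Fixed-Parameter Tractable}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Coordinated Motion Planning on Minor-Free Graphs is FPT}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\keywords{coordinated motion planning, multi-agent path finding, planar graphs, excluded minors, parameterized complexity}

\begin{document}
\maketitle

\begin{abstract}
Routing $k$ robots to their destinations in a graph, without collisions and with minimum total travel length, is a basic task in motion planning. It is known to be fixed-parameter tractable in $k$ on rectangular grids, on graphs of bounded treewidth and on discretized simple polygons, while its complexity on subgrids and on planar graphs has repeatedly been posed as an open problem. We settle both cases. More generally, we give a deterministic algorithm that finds an optimal schedule on $n$-vertex $K_h$-minor-free graphs in time $f(k,h)\cdot n^{\bigoh(1)}$, even if some robots have no destination.
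The algorithm resembles the sector technique from orthogonal drawing extension. It groups the possible waiting positions of a robot by their connections to a few ports, shows that the resulting sector graph is sparse once polylogarithmically many shortest paths have been dealt with by branching, and uses this sparsity to narrow down all waiting positions simultaneously.
\end{abstract}

\section{Introduction}

Moving a team of robots through a shared environment is a task studied in computational geometry, artificial intelligence and robotics, with automated warehouses as a standard application. In its discrete form, called \textsc{Coordinated Motion Planning} (\CMP) or multi-agent path finding, $k$ robots stand on the vertices of an $n$-vertex graph and must reach their destinations without colliding. We consider the objective of minimizing the total travel length, also known as the \emph{energy}.

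The existence of a schedule can be decided in polynomial time~\cite{KMS,YR}, but finding a shortest one is NP-hard already for the generalized fifteen puzzle~\cite{RW}. A search through all configurations takes time $n^{\bigoh(k)}$, which raises the question of when $k$ can be removed from the exponent. Eiben, Ganian and Kanj~\cite{EGK} achieved this on rectangular grids, and Deligkas, Eiben, Ganian, Kanj and Ramanujan~\cite{DEGKR} on graphs of bounded treewidth. Most recently, Deligkas, Eiben, Ganian and Kanj~\cite{DEGK} handled discretized simple polygons, that is, grid regions without holes.

None of these results covers a grid with arbitrary obstacles, such as a warehouse floor with shelves. The parameterized complexity of \CMP{} on subgrids and on planar graphs was left open in~\cite{EGK,DEGKR}, and these are described in~\cite{DEGK} as ``two prominent open problems in the field''.

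\subparagraph{Contributions.}
We show that \CMP{} can be solved in time $f(k,h)\cdot n^{\bigoh(1)}$ on $K_h$-minor-free graphs, where $f$ is computable and the exponent is an absolute constant (\cref{cor:main}). The case $h=5$ resolves both open problems. As in~\cite{DEGKR,DEGK}, we allow robots without destinations, so the result also implies the three tractability results above.

Our approach resembles the method with which Bhore, Ganian, Khazaliya, Montecchiani and N\"ollenburg~\cite{BGKMN} extend orthogonal drawings. They group the possible positions of the missing vertices into \emph{sectors} according to how these positions connect to a few ports. After a pruning step, a topological argument shows that the graph formed by the sectors is thin: it has bounded treewidth. Their sectors are defined through bends and their argument needs a region without holes, so neither is available to us. Our ingredients are different. Our ports are pieces of shortest paths that the algorithm discovers as it runs, the topological obstruction is a $K_{h,h}$ minor, and ``thin'' means having linearly many edges.

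In \cref{sec:branch}, we show that some optimal schedule consists of boundedly many uninterrupted movements along almost shortest paths. Branching then reduces \CMP{} to \textsc{Route Completion} (\RC), where it remains to choose boundedly many waiting positions and the paths between them. This step works in every graph.

\Cref{sec:prep} provides operations that simplify an instance of \RC{} whenever a solution interacts with a known shortest path. They play a role similar to pruning: for any short list of paths, we may assume that no such interaction occurs.

In \cref{sec:sectors} we define the sectors and the sector graph, and in \cref{sec:sparse} we prove that a suitable list makes the sector graph sparse. Sparsity is too weak for dynamic programming, but it supports a recursion. For a large constant $M$, only $M^2$ branches are needed to shrink the range of \emph{every} waiting position by a factor of $M^{1/3}$. This is why the exponent does not depend on $k$.

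\subparagraph{Related work.}
The closest work is~\cite{DEGK}, which first brought sectors to motion planning. It retains bend-based sectors and transforms the polygon into a graph of bounded treewidth; our algorithm uses no tree decompositions. Minimizing the makespan is a different problem, which is W[1]-hard in $k$~\cite{FKKMO}. Other recent work minimizes the number of slides~\cite{EGKR} or asks for a connected final formation~\cite{MZ}. \textsc{Disjoint Shortest Paths} is fixed-parameter tractable on planar graphs~\cite{PSW}, but the routes of robots need not be disjoint.

Several tools below have earlier origins. Havens, and the insight that they bound the detours of an optimal schedule, are due to~\cite{DEGKR}; \cref{lem:legs} is a variant of that result, which we prove in the form we need. The use of the Marcus--Tardos theorem in parameterized algorithms goes back to Guillemot and Marx~\cite{GM}. \Cref{lem:probe} is in the spirit of representative families~\cite{Monien}. Summarizing reachability from a path by one extreme vertex appears in Thorup's oracles~\cite{Thorup}, and building minors from randomly chosen paths appears in the work of Biswal, Lee and Rao~\cite{BLR}.

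\section{Preliminaries and Basic Tools}

For background on parameterized algorithms, see~\cite{Cygan}. The letter $f$ stands for a computable function that may change from one occurrence to the next, and constants hidden by $\bigoh$ are absolute. The graph $G$ is simple and undirected, with $n\geq 2$ vertices. The length of a walk is its number of edges, and a single vertex counts as a path. Since $K_h$ is a minor of $K_{h,h}$, a $K_h$-minor-free graph has no $K_{h,h}$ minor.

\subparagraph{Problem Statement.}
Each of $k$ robots has a start vertex, and some robots also have a destination. These vertices are the \emph{terminals}. The starts are pairwise distinct, and so are the destinations. In one time step, each robot stays where it is or traverses an edge. No two robots may occupy the same vertex or traverse the same edge at the same time. A \emph{schedule} is a sequence of steps after which every robot with a destination stands on it. Its \emph{length} is the total number of edge traversals.

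\medskip\noindent\fbox{\parbox{0.95\textwidth}{
\textsc{Coordinated Motion Planning} (\CMP)\\
\textbf{Input:} A graph $G$ and $k$ robots with their terminals.\\
\textbf{Task:} Find a schedule of minimum length, or report that no schedule exists.}}

\subparagraph{Basic Tools.}
The edges traversed in one step form disjoint paths and cycles. Hence every schedule can be rewritten, at the same length, as a sequence of \emph{moves} of two kinds: one robot goes to a free neighbor, or the robots on a fully occupied cycle perform a \emph{rotation}.

Give the $i$-th edge of a graph the weight $1+2^{-i}$. Between any two vertices of a component there is then a unique lightest path, which we call \emph{canonical}. Canonical paths are shortest paths, their subpaths are canonical, and those starting at a vertex $w$ form a tree $T_w$. We partition $T_w$ into \emph{heavy paths}~\cite{ST}: these are ancestor--descendant paths such that every path from the root meets at most $\log_2 n+1$ of them.

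We use the following standard form of the Marcus--Tardos theorem.

\begin{theorem}[\cite{MT}]\label{thm:mt}
For every $t$ there is a computable constant $c_t\geq 2$ with the following property. If an $M\times M$ zero-one matrix has more than $c_tM$ ones, then its rows and its columns can each be partitioned into $t$ intervals so that each of the $t^2$ resulting blocks contains a one.
\end{theorem}

\section{Initial Branching}\label{sec:branch}

The aim of this section is to guess everything about an optimal schedule except for the vertices where robots wait and the paths that join them. Here $G$ may be any graph.

\subsection{Bounding the Detours}

Let $Z$ be a vertex set containing the terminals. A \emph{leg} is a maximal subwalk of a robot's walk that avoids $Z$. It is \emph{finished} if the robot afterwards returns to $Z$.

\begin{lemma}\label{lem:legs}
In time $f(k)n^{\bigoh(1)}$ one can compute a set $Z$ of at most $f(k)$ vertices containing the terminals, and at most $f(k)$ subsets of $V(G)\setminus Z$ called \emph{gates}, such that every optimal schedule has the following properties.
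\begin{enumerate}
\item At most $f(k)$ edge traversals have an endpoint in $Z$.
\item Every leg starts in a gate $\Gamma$. If it is finished, it ends in a gate $\Gamma'$ and has length at most $\dist_{G-Z}(\Gamma,\Gamma')+f(k)$. Otherwise it has length at most $f(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w$ a \emph{junction} if it has degree greater than $k$, or if it has degree at least three and is the middle vertex of an induced path on $2k+1$ vertices of degree at most $k$. For each junction $w$ fix a \emph{haven}: a star with center $w$ and $k+1$ leaves, or three paths of lengths $k$, $k$ and $1$ that share only their end $w$.

In a connected subgraph containing a haven, any placement of at most $k$ robots can be turned into any other. Indeed, unlabeled robots can reach any vertex set of the right size in a connected graph, and moves are reversible, so it suffices to permute robots inside the haven. In the star we use a spare leaf. In the other case we line the robots up on a long arm; any one of them can then be parked on the short arm and reinserted at any position.

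\emph{Construction.}
Let $C$ be a component of $G$ minus all junctions, and consider a breadth-first search tree of $C$. All degrees in $C$ are at most $k$. A vertex of depth at least $k$ with a descendant $k$ levels below it is the middle of an induced path on $2k+1$ vertices. It is therefore \emph{plain}, meaning that it has degree two in $G$ and both neighbors in $C$. So below each vertex of depth $k$, the tree consists of a path of plain vertices followed by a subtree of height less than $k$. Hence all but $f(k)$ vertices of $C$ are plain.

Let $U$ be the union of the components $C$ that contain terminals. Put into $Z$ the terminals, the non-plain vertices of $U$, and the havens of all junctions that are terminals or have a neighbor in $U$. What remains of $U$ is a collection of at most $f(k)$ paths of plain vertices. Add those with at most $k$ vertices to $Z$, and call the others \emph{corridors}. Let $O=V(G)\setminus(U\cup Z)$. The components of $G[Z]$ are \emph{stations}, and a station is \emph{universal} if it contains a haven. No vertex of $U$ has a neighbor in $O$, so all edges leaving $O$ lead to universal stations. The gates are the single end vertices of corridors and the sets $N(z)\cap O$ for $z\in Z$. For a leg in $O$, we use the gates of the vertices of $Z$ that precede and follow it.

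\emph{States.}
Fix an optimal schedule, written as a sequence of moves. Its \emph{state} at a given time records:
\begin{itemize}
\item for a robot in a non-universal station, its vertex;
\item for a robot in a universal station or in $O$, the station it occupied most recently;
\item for each corridor, the order of the robots in it and the end through which each entered.
\end{itemize}
There are at most $f(k)$ states. A placement \emph{represents} a state if robots of the first kind are on their vertices, robots of the second kind are anywhere in their stations, and robots of the third kind are packed in the recorded order against the ends through which they entered. In particular, $O$ is empty.

Suppose that a move of the schedule changes the state from $s$ to $s'$. We claim that from any representative of $s$ we can reach a representative of $s'$ at cost $f(k)$, plus $\dist_{G-Z}(\Gamma,\Gamma')$ for each leg finished by this move, where $\Gamma,\Gamma'$ are the gates of that leg. Corridors are too long to take part in rotations, so there are four cases.
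\begin{itemize}
\item A move inside a non-universal station is copied.
\item If a robot enters a corridor, we push the robots at that end one vertex inward, bring the robot next to that end and let it enter. In a non-universal station it is already in position.
\item If a robot leaves a corridor, it is the one closest to that end. We clear the vertex it goes to, let it walk out, and repack the corridor. In a non-universal station that vertex is already free.
\item If robots arrive from $O$, we treat them one at a time. We bring the robot to the vertex preceding its leg, clear the vertex following its leg, and send it along a shortest $\Gamma$--$\Gamma'$ path through the empty set $O$.
\end{itemize}

Now delete cycles from the sequence of states until at most $f(k)$ transitions remain. Simulate these transitions, and finally rearrange the universal stations so that all destinations are reached. This gives a schedule of length at most $f(k)+\sum\dist_{G-Z}(\Gamma,\Gamma')$, where the sum ranges over some set of distinct finished legs. The optimal schedule is no longer than this. Its length is the number of traversals with an endpoint in $Z$ plus the total length of all legs. Every finished leg has length at least $\dist_{G-Z}(\Gamma,\Gamma')$, so both properties follow.
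\end{proof}

A \emph{potential} is a function $\pi\colon V(G)\to\{0,\dots,n\}$. A path is \emph{forward} if $\pi$ increases by exactly one along each of its edges. To a leg starting in the gate $\Gamma$ we assign the potential $\dist_{G-Z}(\Gamma,\cdot)$, with value $0$ where this is undefined or infinite. By \cref{lem:legs}, all but $f(k)$ edges of each leg of an optimal schedule are traversed forward.

\subsection{Bounding the Number of Stops}

In a \emph{slide}, one robot follows a walk while all others stand still. A \emph{round} is a slide or a rotation.

\begin{lemma}\label{lem:rounds}
If a schedule exists, then some optimal schedule consists of at most $f(k)$ rounds.
\end{lemma}

\begin{proof}
Cut an optimal schedule at the at most $f(k)$ moves in which an edge is traversed that touches $Z$ or is not forward. In each remaining stretch, every robot $i$ stands still or follows a shortest path of $G-Z$; call its path $P_i$. It suffices to rearrange such a stretch into $f(k)$ rounds without changing the paths.

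The \emph{meeting graph} of a stretch joins two robots if their paths during the stretch intersect. Both robots must then move during the stretch. We use induction on the number of edges of the meeting graph $H$. If there are none, the robots slide one after another. Otherwise, repeatedly cut off a shortest prefix whose meeting graph is all of $H$. If this yields fewer than $k+2$ prefixes, then the stretch consists of at most $k+1$ single moves and at most $k+2$ stretches with smaller meeting graphs, and induction applies. So assume that there are $k+2$ consecutive substretches with meeting graph $H$.

Let $\iota_i(v)$ be the index of $v$ on $P_i$. For an edge $ij$ of $H$, choose vertices visited by both robots in the first and in the third substretch. They are distinct and appear in the same order on both paths. Differences of indices are distances in $G-Z$, so $\iota_i(v)-\iota_j(v)$ takes one value $d_{ij}$ on all common vertices $v$.

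Consider a cycle $i_1,\dots,i_\ell,i_{\ell+1}=i_1$ of $H$. Let $v_p$ be visited by $i_p$ and $i_{p+1}$ in the $p$-th substretch. Following $P_{i_2},\dots,P_{i_\ell}$ in turn gives a walk from $v_1$ to $v_\ell$, which is at least as long as the subpath of $P_{i_1}$ between these vertices. Thus
\[
0\le \sum_{p=2}^{\ell}\bigl(\iota_{i_p}(v_p)-\iota_{i_p}(v_{p-1})\bigr)-\bigl(\iota_{i_1}(v_\ell)-\iota_{i_1}(v_1)\bigr)=\sum_{p=1}^{\ell}d_{i_pi_{p+1}}.
\]
The reversed cycle gives the opposite inequality. So all cycle sums vanish, and there is a \emph{height} function on the union of the paths that increases by one along each edge of each $P_i$.

At any time, order the robots by height, breaking ties by name. Suppose that the order is the same at times $t<t'$. Then we can pass from the placement at $t$ to that at $t'$ by sliding the robots one by one, from highest to lowest. Indeed, when a robot slides, those already moved are at least as high as its last vertex, and those not yet moved are at most as high as its first vertex. Neither of these two vertices is occupied by such a robot, so the path is free. We now jump in this way to the last time at which the current order occurs, perform the next move, and repeat. This takes at most $k!\,(k+1)$ rounds.
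\end{proof}

\subsection{The Target Problem}

An instance $\I$ of our target problem consists of $G$ and the following data.
\begin{itemize}
\item Pairwise disjoint paths of $G$, the \emph{tracks}. The set of all other vertices is denoted by $F$.
\item Disjoint sequences of \emph{variables}, the \emph{journeys}. Each journey has a potential that changes by at most one along each edge of $G[F]$. Each variable $x$ has a domain $D(x)$, which lies in one track ($x$ is \emph{pinned}) or in $F$ ($x$ is \emph{loose}). It is \emph{fixed} if $|D(x)|=1$. Some variables are marked as \emph{blockers}; they stand for waiting positions.
\item \emph{Links}, at most one between any two consecutive variables of a journey. A link is a \emph{run}, or a \emph{hop} with a set of allowed oriented edges. Every unfixed loose variable has two links, at least one of which is a run.
\item \emph{Order constraints} $\alpha(x)\le\beta(y)$, where $x,y$ are distinct pinned variables and each of $\alpha,\beta$ is nondecreasing or nonincreasing along the respective track. Either $x,y$ are consecutive in a journey, or one of them is a blocker.
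\item \emph{Conflicts} $(x,e)$, where $x$ is a loose blocker and $e$ is a run of another journey.
\end{itemize}
The \emph{size} $m$ of $\I$ is the number of its variables, links and order constraints.

\medskip\noindent\fbox{\parbox{0.95\textwidth}{
\textsc{Route Completion} (\RC)\\
\textbf{Input:} An instance $\I$ as above.\\
\textbf{Task:} Find a \emph{solution}, or report that none exists. A solution gives each variable a value in its domain so that the order constraints hold. It realizes each hop by an allowed edge and each run by a forward path with interior in $F$, leading from the value of the earlier variable to that of the later one. For each conflict $(x,e)$, the path of $e$ must avoid the value of $x$.}}
\medskip

\begin{lemma}\label{lem:reduction}
\CMP{} can be solved in time $f(k)n^{\bigoh(1)}$ plus the time needed to solve $f(k)$ instances of \RC{} of size at most $f(k)$ on the same graph.
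\end{lemma}

\begin{proof}
Take an optimal schedule as in \cref{lem:rounds}. Before and after each round, insert a slide of length zero for every robot. We describe an instance derived from this schedule. Its tracks are the single vertices of $Z$.

Each leg becomes a journey with the potential $\pi$ of that leg. An edge of the leg traversed in a rotation becomes a hop. The portion of any slide that lies in the leg becomes an alternating sequence of runs and hops that starts and ends with a run: the hops are the non-forward edges, and the runs are the forward paths between them, possibly of length zero. Each of these hops allows all edges of $G[F]$ along which $\pi$ changes by the same amount as in the schedule. The first variable of the leg is confined to its gate, and the last one to vertices with the same potential as in the schedule. All other domains are $F$. Two further hops, which allow all edges, connect the leg to fixed variables on the preceding and the following vertex of $Z$. An unfinished leg has no following vertex; we first extend it by dummy links that retrace it backwards, and then return to the preceding vertex.

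The blockers are the loose variables at which a robot stands between two rounds. We add every conflict $(x,e)$ such that $x$ and $e$ belong to different robots and, in the schedule, the path of $e$ avoids the vertex of $x$. The schedule itself gives a solution of this instance.

Conversely, take any solution and execute the same rounds along the new paths, ignoring dummy links. Nothing changes on $Z$. Every vertex of $F$ visited in a slide lies on a run that is in conflict with the current blockers of all other robots, so slides are collision-free. Consider a former rotation. The positions in $F$ just before and after it are ends of runs that had length zero. Hence any two such positions of different robots that were distinct are still distinct. Therefore no two robots meet in a vertex or swap along an edge, and the round is a valid step. Finally, the length of a leg is determined by the potentials of its ends and the changes of potential along its hops. So the new schedule is optimal.

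By \cref{lem:legs}, the potential of the last vertex of a leg is within $f(k)$ of $\dist_{G-Z}(\Gamma,\Gamma')$ or of $0$. Thus there are only $f(k)$ possibilities for the instance and its division into rounds. We solve all of them, translate each solution as above, and return the shortest valid schedule found.
\end{proof}

\section{Preprocessing}\label{sec:prep}

From now on we work with an instance $\I$ of \RC{} of size $m$. A \emph{geodesic} is a shortest path of $G[F]$, and canonical paths are taken in $G[F]$. Every forward path in $F$ is a geodesic, and every geodesic with the same ends as such a path is forward.

\subsection{Measuring Progress}

We allow a loose non-blocker whose two links are runs to carry a \emph{rail}. This is a forward path in $F$ that contains the domain of the variable and is disjoint from the domains of all blockers. Rails do not affect the set of solutions, and initially there are none. Their purpose is that runs can be rerouted along them without violating conflicts.

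A variable is a \emph{hinge} if it is fixed, pinned or carries a rail; otherwise it is \emph{inner}. An unfixed hinge is \emph{hard} if it is pinned and \emph{soft} if it carries a rail. Fixed, soft and hard hinges have \emph{grade} $0$, $1$ and $2$. The hinges cut the links into \emph{ears}, that is, chains of links that join two hinges through inner variables. The \emph{rank} of an ear with $r$ inner variables is $5r$ plus the grades of its ends. An ear contains no conflicts, so it can be solved on its own in polynomial time by dynamic programming along the chain. We may also read an ear backwards, replacing $\pi$ by $n-\pi$.

Let $\lambda$ be the number of loose blockers, and let
\[
\Phi=\sum_{\text{ears }E}4^{\operatorname{rank}(E)}+\#\{\text{order constraints}\}+\#\{\text{unfixed variables}\}.
\]
An instance is \emph{simpler} than $\I$ if its pair $(\lambda,\Phi)$ is lexicographically smaller. Restricting domains never increases this pair. If a variable becomes fixed, the instance becomes simpler: either a grade drops, or an ear breaks into two ears of smaller rank.

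In the next two lemmas, every solution of a new instance yields a solution of $\I$ by concatenating paths.

\begin{lemma}[Pinning]\label{lem:pin}
Given a geodesic $L$, one can construct $f(m)$ simpler instances of size $\bigoh(m^3)$ such that, if $\I$ has a solution with a blocker on $L$, then one of them has a solution.
\end{lemma}

\begin{proof}
Consider such a solution and a run $e$. Deleting from $L$ the blockers in conflict with $e$ leaves at most $m+1$ intervals. Follow the path of $e$ until it first meets an interval, replace the portion up to its last vertex in that interval by the subpath of $L$, and continue from there. Since $L$ is a geodesic, the path stays forward. It now meets $L$ in at most $m+1$ \emph{segments}.

Make $L$ a track and forget all rails. Guess which loose variables lie on $L$, including at least one blocker, and restrict the domains accordingly. For each run, guess the number of its segments and their directions. Insert variables with domain $L$ for the ends of the segments; an end of the run that lies on $L$ serves as the end of its segment. The portions outside the segments become runs, which inherit the conflicts with blockers that are still loose.

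Consider a segment from $z$ to $z'$, and let $\pos$ number $L$ in its direction. The function $\varphi=\pos-\pi$ is nondecreasing along $L$. So the order constraints $\pos(z)\le\pos(z')$ and $\varphi(z')\le\varphi(z)$ say exactly that the segment is forward. For each blocker $x$ on $L$ that was in conflict with the run, guess on which side of the segment it lies, and add $\pos(x)+1\le\pos(z)$ or $\pos(z')+1\le\pos(x)$. The right guesses give a solvable instance, and $\lambda$ has decreased.
\end{proof}

Let $e$ be a run and $R$ a path in $F$ that is forward for the journey of $e$. To \emph{split} $e$ at $R$, we subdivide $e$ by a new variable with domain $V(R)$ and rail $R$, let both halves inherit the conflicts of $e$, and delete $V(R)$ from the domains of all blockers.

\begin{lemma}[Splitting]\label{lem:split}
If $\I$ has a solution in which $e$ meets $R$ and no blocker lies on $R$, then the split instance has a solution. If $e$ belongs to an ear from $a$ to $b$, the split instance is simpler in each of the following cases:
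\begin{description}
\item[(S1)] $a$ and $b$ are hard;
\item[(S2)] $b$ is hard and $e$ is not the first link of the ear;
\item[(S3)] $a$ and $b$ are unfixed and $R$ is a single vertex.
\end{description}
\end{lemma}

\begin{proof}
The first claim is immediate. The new hinge $u$ has grade at most one, and grade zero in (S3). In all cases its grade is smaller than that of $b$, so the ear from $a$ to $u$ has smaller rank than the old ear. So does the ear from $u$ to $b$: in (S1) and (S3) the grade of $u$ is smaller than that of $a$, and in (S2) there are fewer inner variables. As $2\cdot4^{\rho-1}+1<4^{\rho}$ for $\rho\geq1$, the value $\Phi$ decreases.
\end{proof}

\subsection{Exchanging Partial Solutions}

Put $q=m(m+1)$. A solution is \emph{tidy} if, for every run, the subpath formed by its vertices in $F$ can be partitioned into at most $m+1$ canonical paths. All runs of a tidy solution are thus covered, within $F$, by at most $q$ canonical paths.

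\begin{lemma}\label{lem:tidy}
If $\I$ has a solution, then it has a tidy one.
\end{lemma}

\begin{proof}
Cut the subpath in $F$ of a run after each vertex whose potential equals the potential of the position of a conflicting blocker. This gives at most $m+1$ pieces. Replace each piece by the canonical path with the same ends. The new piece is forward, and only its unchanged last vertex can share its potential with a conflicting blocker.
\end{proof}

An order constraint with a fixed variable can be removed after restricting the domain of its other variable. Assume this has been done exhaustively. The \emph{skeleton} of $\I$ is the multigraph on the unfixed hinges with one edge for each ear or order constraint that joins two of them. A component of the skeleton, with its order constraints and all ears incident to it, forms a \emph{part} of $\I$. An ear with two fixed ends is a part by itself. Each part, with the conflicts inside it, is an instance of \RC. Different parts share only fixed variables and interact only through conflicts.

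The next lemma finds solutions of a part or an ear that can be inserted into an unknown solution of $\I$. We say that a vertex is \emph{on} a list of paths if it belongs to one of them.

\begin{lemma}\label{lem:probe}
Let $\J$ be a part of $\I$, or an ear of $\I$ with restricted domains at its ends. By solving $\J$ for $\bigoh(m^2\log n)$ restrictions of its domains, one can compute a list $\Q$ of $(m\log n)^{\bigoh(1)}$ geodesics and correctly declare $\J$ to be one of the following.
\begin{description}
\item[Fragile:] Every solution of $\J$ has a blocker on $\Q$.
\item[Robust:] For every tidy solution $\tau$ of $\I$ there is a solution $\sigma$ of $\J$ whose loose blockers avoid all runs of $\tau$, and whose loose blockers and runs lie, within $F$, on $\Q$.
\end{description}
\end{lemma}

\begin{proof}
Start with $\Q=\emptyset$ and perform $\lfloor q(2\log_2n+3)\rfloor+1$ iterations. In iteration $t$, look for a solution $\sigma_t$ of $\J$ with no blocker on $\Q$. If there is none, declare $\J$ fragile. Otherwise let $W_t$ be the set of positions of its loose blockers. Add to $\Q$ the vertices of $W_t$ and the subpaths in $F$ of the runs of $\sigma_t$. For all $w\in W_1\cup\dots\cup W_{t-1}$ and $w'\in W_t$, also add the heavy path of $T_w$ that contains $w'$, if there is one.

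Suppose that all iterations succeed. Let $C$ be a canonical path, and let $w$ be a vertex of $C$ in the first set $W_t$ that meets $C$. Then $C$ is the union of two paths from the root of $T_w$, so it meets at most $2\log_2n+2$ heavy paths of $T_w$. Each later set $W_t$ that meets $C$ avoids the current list, and hence causes a new one of these heavy paths to be listed. So $C$ meets at most $2\log_2n+3$ of the sets $W_t$. The runs of $\tau$ are covered within $F$ by $q$ canonical paths, and therefore some $W_t$ avoids them all.
\end{proof}

In the robust case, if $\tau$ has no blocker on $\Q$, then \emph{replacing $\tau$ by $\sigma$ on $\J$ violates no conflict}. The blockers of $\sigma$ avoid the runs of $\tau$, and the loose blockers of $\tau$ avoid the runs of $\sigma$.

\section{Discretizing the Instances}\label{sec:sectors}

Let $M$ be a large integer, to be chosen in \cref{sec:final}, and let $c=c_{2h}$ be the constant from \cref{thm:mt}. An instance is \emph{connected} if
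\begin{itemize}
\item no order constraint has a fixed variable, and no loose blocker is fixed;
\item every unfixed variable has at least $M$ values; and
\item there is exactly one part, and the skeleton is nonempty.
\end{itemize}
Until \cref{sec:final} we assume that $\I$ is connected. Every loose blocker is then an inner variable of an ear with at least one unfixed end.

\subsection{Sectors and the Sector Graph}

For each unfixed hinge $z$, partition its track or rail into $M$ subpaths, the \emph{cells} of $z$, each containing at most $2|D(z)|/M$ values of $z$. We number them consecutively, in the forward direction in the case of a rail. The cells serve as our ports.

\begin{definition}
A \emph{sector graph} has the cells of all unfixed hinges as its vertices, and comes with the following data.
\begin{itemize}
\item For each skeleton edge $zz'$, a set of \emph{critical} pairs, each consisting of a cell of $z$ and a cell of $z'$. These are the edges of the sector graph.
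\item For each loose blocker $x$, each unfixed end $z$ of its ear and each cell $j$ of $z$, a set $X(x,z,j)\subseteq D(x)$, called a \emph{sector}.
\end{itemize}
It is \emph{sparse} if each skeleton edge has at most $cM$ critical pairs and, for all $x$ and $z$, each vertex lies in at most $h$ of the sectors $X(x,z,j)$. A solution that places each unfixed hinge $z$ in the cell $j_z$ \emph{respects} the sector graph if $(j_z,j_{z'})$ is critical for each skeleton edge $zz'$, and each loose blocker $x$ lies in $X(x,z,j_z)$ for some unfixed end $z$ of its ear.
\end{definition}

We will only need a sector graph when no simplification succeeds. To make this precise, let $\Q$ be a list of geodesics. We always assume that $\Q$ includes both end vertices of every cell of a soft hinge, as paths of length zero. The \emph{reducts} of $\I$ with respect to $\Q$ are the following simpler instances:
\begin{enumerate}
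\item those obtained by pinning a path of $\Q$;
\item those obtained by splitting a run at a path of $\Q$, in either orientation, whenever the split is defined and gives a simpler instance;
\item those obtained by confining the variables of an order constraint to two cells on which the constraint always holds, and deleting the constraint.
\end{enumerate}
We call $\Q$ \emph{idle} if no reduct has a solution. In that case no solution of $\I$ has a blocker on $\Q$, by \cref{lem:pin}. By \cref{lem:split}, no run of a solution then meets a forward path of $\Q$ in any of the situations (S1)--(S3). Sublists of idle lists are idle.

Below, \emph{efficiently} means in time $f(m,M,h)\,n^{\bigoh(1)}$, and a \emph{short list} consists of at most $f(m,M,h)\log^{\bigoh(1)}n$ geodesics.

\subsection{Order Constraints and Ears Without Hard Ends}

The first two constructions work in every graph. Both use the following fact: a set of pairs in $\{1,\dots,M\}^2$ without two members $(i,j),(i',j')$ satisfying $i'>i$ and $j'<j$ has at most one member for each value of $i+j$, and hence fewer than $2M$ members.

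\begin{lemma}\label{lem:order}
For an order constraint, one can efficiently compute at most $2M$ critical pairs such that, if some list is idle, every solution uses one of them.
\end{lemma}

\begin{proof}
Declare a pair of cells critical if the constraint $\alpha(x)\le\beta(y)$ holds for some but not all pairs of their vertices. A solution using another pair would solve a reduct of the third kind. Number the cells so that $\alpha$ and $\beta$ are nondecreasing. If $(i,j)$ contains a violation, then every $(i',j')$ with $i'>i$ and $j'<j$ contains only violations, which gives the bound.
\end{proof}

\begin{lemma}\label{lem:soft}
Consider an ear from $a$ to $b$, where $b$ is soft and $a$ is soft or fixed. One can efficiently compute a short list $\Q$, sectors for the loose blockers of the ear and, if $a$ is soft, at most $2M$ critical pairs. For given $x$ and $z$, the sectors $X(x,z,j)$ are pairwise disjoint. If $\Q$ is idle, every tidy solution respects these data.
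\end{lemma}

\begin{proof}
If $a$ is fixed, regard its value as its only cell. For each pair $(i,j)$ of cells, apply \cref{lem:probe} to the ear with $a$ confined to cell $i$ and $b$ to cell $j$. Let $\Q$ be the union of the lists, and assume that it is idle. Let $\tau$ be a tidy solution, using the pair $(i^*,j^*)$. This pair is robust, since $\tau$ has no blocker on $\Q$. There is nothing to prove if $a$ is fixed and the ear has no loose blocker, so we exclude this case.

Say that $(i,j)$ \emph{dominates} $(i^*,j^*)$ if $j<j^*$ and either $i>i^*$ or $a$ is fixed. We claim that no robust pair dominates $(i^*,j^*)$. Otherwise, take the solution $\sigma$ that \cref{lem:probe} provides for that pair. Extend its last run along the rail of $b$ to $\tau(b)$. If $a$ is soft, also let its first run start at $\tau(a)$ and follow the rail of $a$ to $\sigma(a)$. Rails contain no blockers, so substituting the result into $\tau$ gives a solution of $\I$. If $a$ is soft, its first run passes through the first vertex of cell $i^*+1$, which is excluded by (S3). If $a$ is fixed, it has a blocker on $\Q$. This proves the claim.

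For soft $a$, the critical pairs are the robust pairs not dominated by a robust pair. There are fewer than $2M$ of them, and $(i^*,j^*)$ is one.

Let $x$ be a loose blocker of the ear and $v\in D(x)$. Consider the solutions of the ear that place $x$ at $v$ and have no blocker on $\Q$. If there are any, let $i(v)$ be the largest cell of $a$ and $j(v)$ the smallest cell of $b$ that they use. Gluing two such solutions at $v$ shows that the pair $(i(v),j(v))$ is not fragile, so it is robust. For $v=\tau(x)$ we have $i(v)\geq i^*$ and $j(v)\le j^*$. By the claim, either $j(v)=j^*$, or $a$ is soft and $i(v)=i^*$. So we may set $X(x,b,j)=\{v: j(v)=j\}$ and, for soft $a$, $X(x,a,i)=\{v:i(v)=i\}$.
\end{proof}

\section{Exploiting the Sparsity of Sector Graphs}\label{sec:sparse}

We now assume that $G$ is $K_h$-minor-free. We first treat the ears with a hard end, which completes the construction of a sparse sector graph, and then turn sparsity into an algorithm.

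\subsection{Sector Graphs Are Sparse}

Fix an ear from $a$ to $b$ with $b$ hard, and let $B_1,\dots,B_M$ be the cells of $b$. The word ``forward'' refers to the potential of this ear. We begin with the sectors; those attached to $a$ are left empty.

\begin{lemma}\label{lem:hardsectors}
For each loose blocker $x$ of the ear, one can efficiently compute a short list $\Q$ and sectors $X(x,b,j)$ such that each vertex lies in fewer than $h$ of them. If $\Q$ is idle, every solution with $b$ in $B_j$ has $x$ in $X(x,b,j)$.
\end{lemma}

\begin{proof}
A \emph{continuation} from $v\in D(x)$ is a solution of the portion of the ear from $x$ to $b$ that places $x$ at $v$. We grow a list of forward paths, and call a continuation \emph{free} if it avoids the paths listed so far. While some $v$ has free continuations into $h$ different cells, choose $h$ such continuations and list the subpaths in $F$ of their runs, as well as the values of their inner variables.

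Without their last vertices, the continuations chosen in one iteration form a connected subset of $F$ adjacent to $h$ cells. The subsets from different iterations are disjoint, and the cells are disjoint paths outside $F$. If the same $h$ cells occurred in $h$ iterations, we would have a $K_{h,h}$ minor. So there are at most $hM^h$ iterations.

At the end, let $X(x,b,j)$ consist of the vertices with a free continuation into $B_j$. Each vertex lies in fewer than $h$ sectors. Suppose that the list is idle, and consider a solution. The value of $x$ is not on the list. Every later vertex of the ear in $F$ lies on a run that comes after $x$, so by (S2) it is not on the list either. Hence the solution contains a free continuation.
\end{proof}

Bounding the number of critical pairs is harder. When $a$ is soft, a contact between the first run and a listed path does not always allow a split. We therefore cannot choose disjoint routes greedily, and choose them at random instead. Randomness is used only in the analysis.

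\begin{lemma}\label{lem:hardpairs}
If $a$ is unfixed, one can efficiently compute a short list $\Q$ and at most $cM$ critical pairs for the ear such that, if $\Q$ is idle, every tidy solution uses one of them.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_M$ be the cells of $a$. If $a$ is soft, let $p_i$ be the first vertex of $A_i$. The \emph{level} of a forward path in $F$ is then the largest $i$ such that its first vertex can be reached from $p_i$ by a forward path in $F$. The level is $0$ if there is no such $i$ or if $a$ is hard. For each canonical forward path $C$ of level $i>0$, fix a forward path $C^+$ in $F$ that starts at $p_i$ and ends with $C$; it also has level $i$. For $C$ of level $0$, put $C^+=C$.

A \emph{$q$-walk} is a sequence of at most $q$ canonical forward paths, its \emph{pieces}, in which the last vertex of each piece is adjacent to the first vertex of the next. A \emph{candidate} for $(i,j)$ is a walk that consists of a \emph{head} followed by a \emph{tail} and whose last vertex lies in or is adjacent to $B_j$. The tail is a possibly empty $q$-walk. If $a$ is hard, the head is a single vertex of $A_i$. If $a$ is soft, it is a $q$-walk that starts in $A_i$ and is forward as a whole. We regard the division into pieces as part of the candidate, so there are $n^{\bigoh(q)}$ candidates. A forward path in $F$ \emph{kills} a candidate for $(i,j)$ if it meets the tail, or if it has level greater than $i$ and meets the head.

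\emph{Construction.}
If $a$ is soft, start by listing the suffix of its rail from $p_i$, for every $i$. A candidate \emph{survives} if no path listed in this construction kills it. Let $\delta=1/(2qh^4)$. While some path $C^+$ kills more than a $\delta$-fraction of the survivors of some pair $(i,j)$, list $C^+$. Each pair causes $\bigoh(\delta^{-1}q\log n)$ additions, so the list is short. Survival is a condition on the individual pieces, and there are at most $n^2$ canonical paths. Hence the required numbers can be computed in polynomial time by dynamic programming over the sequence of pieces. At the end, a pair is critical if it has a survivor.

\emph{Solutions use critical pairs.}
Let the list be idle, and let $\tau$ be a tidy solution using $(i,j)$. It yields a candidate for $(i,j)$. The head is $\tau(a)$ if $a$ is hard, and the subpath in $F$ of the first run if $a$ is soft. The tail consists of the remaining vertices of the ear's walk in $F$. Each vertex of the tail lies on a run, which for soft $a$ can be taken different from the first link. So by (S1) or (S2), no listed path meets the tail.

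Suppose that a listed path $P$ of level $\ell>i$ meets the head in a vertex $v$. Then $a$ is soft and $P$ starts at $p_\ell$. Reroute the first run: follow the rail from $\tau(a)$ to $p_\ell$, then $P$ to $v$, and then the old path. The new path is forward, and its new portion contains no blocker. We obtain a solution in which a run meets $p_\ell$, contradicting (S3). So the candidate survives.

\emph{There are few critical pairs.}
Suppose there are more than $cM$. By \cref{thm:mt}, we can group the cells of $a$ into $2h$ subpaths, and those of $b$ into $2h$ subpaths, so that each subpath for $a$ forms a critical pair with each subpath for $b$. We keep $h$ subpaths on each side so that all $2h$ of them are disjoint. This is automatic unless $a$ and $b$ share a track. In that case we keep the first $h$ subpaths of a side whose $h$-th subpath ends no later than that of the other side, and the last $h$ subpaths of the other side.

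For each of the $h^2$ pairs of kept subpaths, fix a critical pair of cells in them and choose one of its survivors, uniformly and independently. Let $\gamma\neq\gamma'$ be two of the chosen candidates. Since $\gamma'$ has at most $2q$ pieces $C$, the probability that one of their paths $C^+$ kills $\gamma$ is at most $2q\delta=h^{-4}$. There are fewer than $h^4$ ordered pairs $(\gamma,\gamma')$, so for some choice none of these events occurs. For this choice the following holds.
\begin{itemize}
\item Each tail is disjoint from all other chosen candidates. It is also disjoint from all cells of $a$ and $b$, because tracks lie outside $F$ and the rail of $a$ is listed.
\item For $i\neq i'$, a head starting in $A_i$ is disjoint from $A_{i'}$ and from every chosen head starting in $A_{i'}$. This is clear if $a$ is hard, so let $a$ be soft. The head avoids earlier cells because their potential is too small, and later cells because it survives the listed suffixes of the rail. For two heads we may assume $i<i'$; all pieces of the second head then have level at least $i'$, so they miss the first head.
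\end{itemize}
Enlarge each kept subpath for $a$ by the heads that start in it. Enlarge each kept subpath for $b$ by adding, for each of its $h$ candidates, the portion of the tail after the candidate's last visit to its own head. We obtain $2h$ disjoint connected sets, and each candidate provides an edge between its two sets. This is a $K_{h,h}$ minor, a contradiction.
\end{proof}

Up to reversal, every ear of a connected instance is covered by \cref{lem:soft} or by \cref{lem:hardsectors,lem:hardpairs}. Taking the union of all lists and adding \cref{lem:order}, we obtain:

\begin{theorem}\label{thm:sparse}
For a connected instance on a $K_h$-minor-free graph, one can efficiently compute a short list $\Q$ and a sparse sector graph such that, if $\Q$ is idle, every tidy solution respects the sector graph.
\end{theorem}

\subsection{The Final Step}\label{sec:final}

In a sparse sector graph, almost all cells have small degree and small sectors. If a solution uses only such cells, then the cell of one hinge almost determines the cells of all others. If it does not, then one hinge is confined to a small fraction of its domain. Both outcomes are cheap enough for a recursion.

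\begin{lemma}\label{lem:rc}
On $K_h$-minor-free graphs, \RC{} can be solved in time $f(m,h)\cdot n^{\bigoh(1)}$.
\end{lemma}

\begin{proof}
Every recursive call will either restrict domains or be \emph{simplifying}. A simplifying call passes to a simpler instance by fixing a variable, pinning, splitting, deleting an order constraint, or keeping one of several parts.

\emph{Constants.}
A simplifying call increases the size at most polynomially. The value $\lambda$ never increases, and while it stays constant the number of simplifying calls is at most $\Phi$, which is bounded by a computable function of the size. So there is a computable $K\geq2$, depending only on the initial size, that bounds three quantities along every branch of the recursion: the number of simplifying calls, the sizes of the instances, and the total number of variables that ever occur. Set
\[
\Delta=\bigl(3K(c+h)\bigr)^{2K}\qquad\text{and}\qquad M=\Delta^K.
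\]

\emph{The algorithm.}
Remove the order constraints with a fixed variable, and reject if a domain is empty. Then apply the first rule that fits.
\begin{enumerate}
\item If a loose blocker is fixed, apply \cref{lem:pin} to its vertex and recurse.
\item If an unfixed variable has fewer than $M$ values, branch on its value.
\item If all blockers are fixed, or if the only part is an ear with fixed ends, then there are no conflicts and all constraints join consecutive variables. Solve each journey by dynamic programming.
\item Suppose there are several parts; each is simpler than $\I$. If there is no loose blocker, solve them independently. Otherwise apply \cref{lem:probe}, using recursive calls, to a part $\J$ with a loose blocker. Then recurse on all instances obtained by pinning a path of the resulting list.
\item Otherwise the instance is connected. Apply \cref{thm:sparse}. Call a cell $j$ of $z$ \emph{exceptional} if it belongs to more than $\Delta$ critical pairs of some skeleton edge, or if $|X(x,z,j)|>|D(x)|/\sqrt M$ for some $x$. Recurse on the following instances.
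\begin{itemize}
\item All reducts.
\item \emph{Shrinking calls:} for each unfixed hinge $z$ with a value in an exceptional cell, the instance in which $z$ is confined to its exceptional cells.
\item \emph{Sector calls:} for each choice of non-exceptional cells $j_z$ that is critical on all skeleton edges, the instance in which each unfixed hinge $z$ is confined to $j_z$, and each loose blocker $x$ to the union of its at most two sectors $X(x,z,j_z)$.
\end{itemize}
\end{enumerate}

\emph{Correctness.}
Every solution assembled by these rules is a solution of $\I$. Conversely, suppose that $\I$ is solvable and take a tidy solution $\tau$ (\cref{lem:tidy}). Only Rules 4 and 5 need an argument. In Rule 4, if $\tau$ has a blocker on the list, pinning succeeds. If not, then $\J$ is robust, and replacing $\tau$ by $\sigma$ on $\J$ gives a solution of $\I$. Since $\J$ has a loose blocker, this solution has a blocker on the list, and again pinning succeeds. In Rule 5, either a reduct is solvable or $\tau$ respects the sector graph. In the latter case, $\tau$ solves a shrinking call if it uses an exceptional cell, and a sector call otherwise.

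\emph{Running time.}
A node of the recursion makes at most $\Pi=f(m,h)\log^{\bigoh(1)}n$ simplifying calls, and a branch contains at most $K$ of them.

A node makes at most $K$ shrinking calls. By sparsity, a hinge $z$ has at most $K(cM/\Delta+h\sqrt M)\le K(c+h)M/\Delta$ exceptional cells. Together they contain at most $2K(c+h)|D(z)|/\Delta\le|D(z)|/\sqrt\Delta$ values. Domains never grow, so a branch contains at most $2K\log_\Delta n$ shrinking calls.

To count the sector calls of a node, choose the cells along a spanning tree of the skeleton. There are $M$ choices at the root and at most $\Delta$ at every other hinge, which gives at most $M\Delta^{K-1}\le M^2$ calls. Each of them reduces the domain of \emph{every} unfixed blocker, pinned or loose, by a factor of at least $\sqrt M/2\geq M^{1/3}$. When the last sector call on a branch is made, some blocker is unfixed because Rule 3 did not apply, and it has at least $M$ values. Blockers are never created, so this blocker was affected by all earlier sector calls on the branch. Hence a branch contains at most $3\log_Mn$ sector calls.

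A node is identified by the types and the indices of the calls leading to it. So the number of nodes is at most
\[
3\cdot(3\Pi)^K\cdot(3K)^{2K\log_\Delta n}\cdot(3M^2)^{3\log_Mn}\ \le\ 3\,(3\Pi)^K\cdot n\cdot n^7 .
\]
Since $(\log n)^{t}\le f(t)\cdot n$, this is at most $f(m,h)\,n^9$. Each node takes time $f(m,h)\,n^{\bigoh(1)}$.
\end{proof}

\Cref{lem:reduction,lem:rc} together give our main result.

\begin{corollary}\label{cor:main}
On $n$-vertex $K_h$-minor-free graphs, \CMP{} with $k$ robots can be solved deterministically in time $f(k,h)\cdot n^{\bigoh(1)}$ for a computable function $f$. In particular, \CMP{} is fixed-parameter tractable in $k$ on planar graphs and on subgrids.
\end{corollary}

\section{Concluding Remarks}

We have shown that minimizing the total travel length of $k$ robots is fixed-parameter tractable on every class of graphs that excludes a minor. The same proof covers classical pebble motion, where rotations are forbidden, since \cref{sec:branch} never introduces a rotation. The excluded minor enters only in \cref{lem:hardsectors,lem:hardpairs}. In particular, our algorithm does not require a tree-like sector graph: a linear number of edges suffices when the sectors can be recomputed recursively.

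Two limitations remain. The function $f$ given by our analysis is a tower of exponentials, and it would be interesting to obtain a running time of $2^{k^{\bigoh(1)}}n^{\bigoh(1)}$ on planar graphs. Moreover, \cref{lem:legs} relies on all edges having the same length, so our algorithm does not cover planar graphs with arbitrary edge lengths.

\end{document}
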